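\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Abn}{\mathrm{Abn}}

\title[Sub-Riemannian cut loci and Lax-Oleinik operators]{Cut loci and Lax-Oleinik operators: sub-Riemannian theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the distance from a closed set in a complete sub-Riemannian manifold, we prove that the cut locus is locally contractible and homotopy equivalent to the complement of the Aubry set, provided minimizers do not merge and the abnormal ones end on a set of codimension larger than two. In particular, the cut locus of every Carnot group of step two has the homotopy type of a sphere. For the set of points with several minimizers we obtain a homological result with no assumption, and we show by an example that local contractibility may fail.
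\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be smooth vector fields satisfying H\"ormander's condition on a connected manifold $M$ of dimension $n\geqslant2$, and let $d$ be the associated sub-Riemannian distance, which is always assumed to be complete. The distance $u=d(C,\cdot)$ from a nonempty closed set $C$ solves the Hamilton-Jacobi equation
\[
H(x,Du(x))=\frac12\quad(x\in M\setminus C),\qquad H(x,p)=\frac12\sum_{i=1}^m\langle p,X_i(x)\rangle^2 .
\]
A \emph{minimizer} of $x$ is a shortest curve joining $x$ to $C$. The \emph{cut time}
\[
\tau(x)=\sup\{d(x,y):\ u(y)=u(x)+d(x,y)\}
\]
measures how far a minimizer can be prolonged beyond $x$. The \emph{Aubry set} is $C\cup\{\tau=+\infty\}$, and we denote its complement by $\Omega$. If $M$ is compact, $\Omega$ is just $M\setminus C$. We are interested in the \emph{cut locus} and the \emph{singular set}
\[
\Cut=\{x\in\Omega:\tau(x)=0\},\qquad
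\Sigma=\{x\in\Omega: x\text{ has at least two minimizers}\}.
\]

In Riemannian geometry the topology of these sets is well understood. Lieutier \cite{Lie} proved that a bounded Euclidean domain is homotopy equivalent to its medial axis, and this was extended to manifolds in \cite{ACNS}. Cannarsa and Cheng \cite{CC} then found that singularities are carried along by the maximizer of the sup-convolution of a solution with the fundamental solution $A_t$. This maximizer is unique because $A_t(x,\cdot)$ is very convex for small $t$. Using this idea, Cannarsa, Cheng and Fathi \cite{CCF1,CCF2} proved two theorems, valid for Tonelli Hamiltonians and for complete Riemannian manifolds: the singular set is locally contractible, and it is homotopy equivalent to the complement of the Aubry set. For recent developments see \cite{CCS,CCHW,CH}.

The problem we address is whether these two theorems hold in sub-Riemannian geometry. We know of no earlier answer, even for contact structures. When $C$ is a point and $\tau$ is finite and continuous, one can retract $\Omega$ onto $\Cut$ by sliding along minimizers, but this says nothing about $\Sigma$, and $\tau$ is discontinuous in general. In the absence of abnormal minimizers, the regularity of $d$ and the cut locus of a point were studied in \cite{CR,RT,BR}. Explicit descriptions are available only for special structures, and a conjectural one for the free groups of step two was disproved in \cite{RS}.

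There are three obstacles. First, $H$ is not strictly convex, and already in the Heisenberg group $A_t(x,\cdot)$ is not semiconvex in any neighborhood of $x$. Second, $u$ need not be semiconcave, or even Lipschitz, near
\[
\Abn=\{x\in\Omega:\text{ some minimizer of }x\text{ is abnormal}\}.
\]
Third, shortest curves may branch \cite{MR}, so that distinct minimizers may merge and run on together. We shall refer to the following conditions, where $\mathcal H^{n-2}$ is the Hausdorff measure of an auxiliary Riemannian metric.
\begin{enumerate}[(H1)]
\item \emph{No merging}: $\Sigma\subset\Cut$.
\item \emph{Thin abnormal set}: $\mathcal H^{n-2}(\Abn)=0$.
\end{enumerate}
Both hold for every $C$ if the structure is \emph{ideal}, that is, has no nonconstant abnormal shortest curve. Contact structures are ideal, and so are generic structures of rank at least three \cite{CJT}.

\begin{description}
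\item[Homotopy results] Under (H1) and (H2), $\Cut$ is locally contractible and $\Cut\hookrightarrow\Omega$ is a homotopy equivalence. If $\Abn=\varnothing$, then $\Sigma\hookrightarrow\Omega$ is a homotopy equivalence, and $\Sigma$ is locally contractible if (H1) holds as well.
\item[Carnot groups] In every Carnot group of step two, the cut locus of the identity is locally contractible and homotopy equivalent to $S^{k-1}$, where $k$ is the dimension of the second layer.
\item[General case] With no assumption, $\Sigma\hookrightarrow\Omega$ is an isomorphism in \v Cech homology with compact supports. On the other hand, $\Sigma$ need not be locally contractible, even at a point near which no minimizer is abnormal.
\end{description}
We do not know whether (H2) can be omitted from the first statement.

Our starting point is the sup-convolution of \cite{CC}. We look for its maximizer in the space of controls rather than in $M$, and there the convexity lost by the fundamental solution is recovered. Away from $\Abn$ this gives a deformation, which we use as in \cite{CCF1,CCF2}. The deformation does not extend across $\Abn$, but under (H2) it still controls fundamental groups. Alexander duality controls homology, and a limiting argument in the style of the theory of cell-like maps \cite{Lac} combines the two.

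Section 2 collects the background and the elementary properties of the cut time. Section 3 contains the proofs of the homotopy results and the application to Carnot groups. The general homological result is proved in Appendix A, and the counterexample is constructed in Appendix B.

\section{Preliminaries}

\subsection{Semiconcave functions}
A continuous function on $M$ is \emph{locally semiconcave} if, in local charts, it satisfies
\[
u(y_0)+u(y_1)-2u\Big(\frac{y_0+y_1}2\Big)\leqslant K|y_1-y_0|^2 .
\]
This is the case if $u$ is touched from above at every point by a $C^2$ function, with locally uniform bounds on the $C^2$ norm and on the size of the domain. A locally semiconcave function is locally Lipschitz. It is differentiable at $y$ as soon as the differentials $Du(y_j)$, taken at points of differentiability $y_j\to y$, have only one possible limit. See \cite{CS} for these facts.

\subsection{Sub-Riemannian structures}
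We refer to \cite{ABB} for this subsection. Let $\U=L^2([0,1];\R^m)$. For $v\in\U$, let $\xi$ solve $\dot\xi=\sum v_iX_i(\xi)$ with $\xi(0)=x$, and set $E_x(v)=\xi(1)$. Then
\[
d(x,y)=\min\{\|v\|:E_x(v)=y\}.
\]
The distance $d$ induces the topology of $M$, and its closed balls are compact. The map $(x,v)\mapsto E_x(v)$ is smooth, and it is sequentially continuous for the weak topology of $\U$.

Let $\Phi_s$ be the Hamiltonian flow of $H$ and let $\pi:T^*M\to M$ be the projection. A covector $p$ at $y=E_x(v)$ is a \emph{multiplier} of $v$ if $p\circ DE_x(v)=\langle v,\cdot\rangle$. This happens exactly when
\begin{equation}\label{eq:mult}
\xi(1-s)=\pi\Phi_{-s}(y,p)\qquad(0\leqslant s\leqslant1)
\end{equation}
and $v_i=\langle\cdot,X_i\rangle$ along this Hamiltonian trajectory. By homogeneity, $\pi\Phi_s(y,tp)=\pi\Phi_{ts}(y,p)$.

A shortest curve, parametrized on $[0,1]$ with constant speed, is generated by exactly one control $v$ whose norm equals its length. The curve is \emph{normal} if $v$ has a multiplier, and \emph{abnormal} if $DE_x(v)$ is not onto. It is always at least one of the two. Abnormality does not depend on the orientation and is inherited by nonconstant subarcs.

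\subsection{Minimizers and cut time}
We parametrize a minimizer of $y$ by arc length, starting from $y$, and extend it by a constant once it reaches $C$. If it is unique, we denote it by $\gamma_y$. In that case, by Ascoli's theorem, any minimizers of points $y_j\to y$ converge uniformly to $\gamma_y$.

Write $x\preceq y$ if $u(y)=u(x)+d(x,y)$, that is, if $x$ lies on a minimizer of $y$. Since $u$ is $1$-Lipschitz for $d$, this is a closed partial order. For $K\subset\Omega$ and $t>0$, set
\[
K^+=\{y:x\preceq y\text{ for some }x\in K\},\qquad N_t=\{x\in\Omega:\tau(x)\geqslant t\}.
\]
We call $V\subset\Omega$ \emph{saturated} if $V^+=V$.

\begin{Lem}\label{order}
The following properties hold.
\begin{enumerate}[\rm(a)]
\item If $x\preceq y$, then $\tau(x)\geqslant d(x,y)+\tau(y)$, and $x\preceq z\preceq y$ for every $z$ on a shortest curve from $x$ to $y$.
\item $\tau$ is upper semicontinuous. Hence $\Omega$ is open and $N_t$ is closed in $\Omega$.
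\item If $K\subset\Omega$ is compact, then $K^+$ is a compact subset of $\Omega$.
\item $\Sigma$ is saturated.
\item If $G\subset\Omega$ is open, then $G^\flat=\{x\in\Omega:\{x\}^+\subset G\}$ is a saturated open subset of $G$. In particular, every point of $\Cut$ has arbitrarily small saturated open neighborhoods.
\end{enumerate}
\end{Lem}

\begin{proof}
Property (a) follows from the triangle inequality. Suppose $x_j\to x$ and $\tau(x_j)>t$. By (a) there are $y_j\succeq x_j$ with $d(x_j,y_j)=t$, and any limit point of $(y_j)$ shows that $\tau(x)\geqslant t$. This proves (b).

By (b), $\tau$ is bounded on $K$, so the closed set $K^+$ is bounded. On $K^+$ we have $u>0$ and, by (a), $\tau<+\infty$. This gives (c). For (d), follow a shortest curve from $y$ to $x\preceq y$ by either of two minimizers of $x$.

Finally, $G^\flat$ is saturated by transitivity. Suppose $x_j\to x$ in $\Omega$ and $x_j\preceq y_j\notin G$. By (c), a subsequence of $(y_j)$ converges to some $y\succeq x$ outside $G$. So $G^\flat$ is open.
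\end{proof}

The next lemma is essentially known, see \cite{CR}.

\begin{Lem}\label{regular}
The set $\Abn$ is closed in $\Omega$, and $u$ is locally semiconcave on $\Omega\setminus\Abn$. Moreover:
\begin{enumerate}[\rm(a)]
\item a point $y\in\Omega\setminus\Abn$ lies outside $\Sigma$ if and only if $u$ is differentiable at $y$, and then $\gamma_y(s)=\pi\Phi_{-s}(y,Du(y))$ for $0\leqslant s\leqslant u(y)$;
\item if $x\in\Omega\setminus\Abn$, $x\preceq y$ and $y\notin\Sigma$, then $y\notin\Abn$.
\end{enumerate}
\end{Lem}

\begin{proof}
The minimizers of $y$ correspond to the pairs $(c,v)\in C\times\U$ with $E_c(v)=y$ and $\|v\|=u(y)$. When $y$ ranges over a compact set, these pairs form a compact set for the strong topology. Indeed, a weak limit is again such a pair, and the norms converge. Since surjectivity of $DE_c(v)$ is an open condition, $\Abn$ is closed in $\Omega$.

Near a pair at which $DE_c(v)$ is onto, the implicit function theorem gives a smooth map $f$, with values in an $n$-dimensional subspace of $\U$, such that
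\[
E_c(v+f(c,v,y'))=y',\qquad f(c,v,E_c(v))=0 .
\]
For a minimizing pair, $y'\mapsto\|v+f(c,v,y')\|$ touches $u$ from above at $E_c(v)$. By compactness, the bounds on these functions are locally uniform in $\Omega\setminus\Abn$. This proves semiconcavity.

Suppose $u$ is differentiable at $y$, and let $(c,v)$ be a minimizing pair. The function $w\mapsto\|w\|^2-u(E_c(w))^2$ is nonnegative and vanishes at $v$. Hence
\begin{equation}\label{eq:du}
u(y)\,Du(y)\circ DE_c(v)=\langle v,\cdot\rangle .
\end{equation}
By \eqref{eq:mult}, the minimizer is the curve described in (a), so it is unique. Conversely, let $y\notin\Sigma\cup\Abn$ have minimizing pair $(c,v)$, and let $y_j\to y$ with $Du(y_j)\to p$. Passing to the limit in \eqref{eq:du} gives $u(y)\,p\circ DE_c(v)=\langle v,\cdot\rangle$, which determines $p$. So $u$ is differentiable at $y$.

In (b), the only minimizer of $y$ contains a minimizer of $x$ as a subarc, so it is not abnormal.
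\end{proof}

\begin{Lem}\label{merge}
Condition {\rm(H1)} holds for every $C$ if the structure is ideal, or if it is real-analytic and all shortest curves are normal.
\end{Lem}

\begin{proof}
Suppose $x\in\Sigma$ and $x\preceq y\neq x$. Then $y$ has two distinct minimizers which agree from $y$ to $x$. In both cases they are normal, say $\pi\Phi_{-s}(y,p_i)$ with $p_1\neq p_2$. In the analytic case they are analytic curves, so they coincide, a contradiction. In the ideal case, $d(x,y)p_1$ and $d(x,y)p_2$ are two multipliers for the common arc. This arc is therefore abnormal, again a contradiction.
\end{proof}

\subsection{Tools from topology}
A space is \emph{locally contractible at} $x$ if every neighborhood $G$ of $x$ contains a neighborhood whose inclusion in $G$ is null-homotopic. We denote \v Cech cohomology by $\check H^*$. Besides Whitehead's theorems, we use three classical facts.
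\begin{enumerate}[(T1)]
\item \emph{Duality} \cite[Chapter 6]{Spa}. Let $W$ be an $n$-manifold which is oriented over the coefficient ring. If $N\subset W$ is closed, then $H_k(W,W\setminus N)\cong\check H_c^{n-k}(N)$. If $A\subset K\subset W$ are compact, then $H_k(W\setminus A,W\setminus K)\cong\check H^{n-k}(K,A)$, naturally with respect to inclusions.
\item \emph{General position}. If $Z$ is closed in an open set $W\subset M$ and $\mathcal H^{n-2}(Z)=0$, then $W\setminus Z\hookrightarrow W$ is bijective on $\pi_0$ and an isomorphism on $\pi_1$. Indeed, in a chart almost every translate of a Lipschitz image of a square misses $Z$. So points, paths and homotopies can be moved off $Z$ by finitely many small local perturbations.
\item \emph{Retracts} \cite[Chapter V]{Hu}. Let $S$ be a finite-dimensional separable metric space. Suppose that every neighborhood $G$ of every point contains a neighborhood $G'$ such that all maps $S^k\to G'$, $k\geqslant0$, are null-homotopic in $G$. Then $S$ is an absolute neighborhood retract. In particular, it is locally contractible and has the homotopy type of a CW complex.
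\end{enumerate}

\section{Cut loci and Lax-Oleinik operators}

\subsection{Lax-Oleinik operators}
The fundamental solution is $A_t(x,y)=d(x,y)^2/(2t)$, and the positive Lax-Oleinik operator is
\[
T_t^+u(x)=\sup_{y\in M}\phi^x_t(y),\qquad \phi_t^x(y)=u(y)-A_t(x,y).
\]
Since $u$ is $1$-Lipschitz, $\phi^x_t(y)\geqslant\phi^x_t(x)$ implies
\begin{equation}\label{eq:local}
d(x,y)\leqslant2t,\qquad u(y)\geqslant u(x).
\end{equation}
So the supremum is attained. The maximizers of $\phi^x_t$ are exactly the endpoints $E_x(v)$ of the maximizers of
\[
J_t^x(v)=u(E_x(v))-\frac{\|v\|^2}{2t}\qquad(v\in\U),
\]
and these controls satisfy $\|v\|\leqslant2t$.

\begin{Lem}\label{unique}
Let $O\subset\Omega\setminus\Abn$ be open. There is a continuous function $\theta:O\to(0,+\infty)$ such that, for $x\in O$ and $0<t\leqslant\theta(x)$, we have $t<u(x)$, $\overline B(x,2t)\subset O$, and $\phi^x_t$ has a unique maximizer $y_t(x)$. With $y_0(x)=x$, the map $(t,x)\mapsto y_t(x)$ is continuous.
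\end{Lem}

\begin{proof}
Fix $x_0\in O$ and a coordinate ball around $x_0$ on which $u$ is Lipschitz and semiconcave. Since $E$ is smooth near $(x_0,0)$, there is $r>0$ with the following property. For $d(x_0,x)<r$, the map $E_x$ sends $\{\|v\|\leqslant r\}$ into this ball, with first and second derivatives bounded independently of $x$. Let $v_0,v_1$ have norm at most $r$, and set $\bar v=(v_0+v_1)/2$. In the chart,
\begin{gather*}
|E_x(v_1)-E_x(v_0)|\leqslant K_1\|v_1-v_0\|,\\
|E_x(v_0)+E_x(v_1)-2E_x(\bar v)|\leqslant K_1\|v_1-v_0\|^2 .
\end{gather*}
Semiconcavity and Lipschitz continuity of $u$ now give a constant $K$ such that
\[
J_t^x(v_0)+J_t^x(v_1)-2J_t^x(\bar v)\leqslant\Big(K-\frac1{4t}\Big)\|v_1-v_0\|^2 .
\]
If $v_0$ and $v_1$ are maximizers, the left side is nonnegative. So the maximizer is unique when $2t\leqslant r$ and $4Kt<1$.

Thus the required properties hold near $x_0$ for all $t$ up to some positive bound, and a partition of unity gives $\theta$. Continuity at $t=0$ follows from \eqref{eq:local}. At $t>0$ it follows from \eqref{eq:local} and uniqueness, because limits of maximizers are maximizers.
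\end{proof}

The following alternative is the counterpart of the main observation of \cite{CC}.

\begin{Lem}\label{alternative}
Let $x\in O$ and $0<t\leqslant\theta(x)$. Either $y_t(x)\in\Sigma$, or $x\preceq y_t(x)$ and $d(x,y_t(x))=t$.
\end{Lem}

\begin{proof}
Let $v$ maximize $J_t^x$, and suppose $y=E_x(v)\notin\Sigma$. By Lemma \ref{regular}(a), $u$ is differentiable at $y$. Fermat's rule shows that $t\,Du(y)$ is a multiplier of $v$. By \eqref{eq:mult},
\[
x=\pi\Phi_{-t}(y,Du(y)).
\]
Since $t<u(x)\leqslant u(y)$, Lemma \ref{regular}(a) identifies this point with $\gamma_y(t)$.
\end{proof}

We iterate this construction. Set $F_s(x)=y_{s\theta(x)}(x)$ for $0\leqslant s\leqslant1$, and $F_{j+s}=F_s\circ F_1^j$ for $j\in\mathbb N$. Then $F:[0,+\infty)\times O\to O$ is continuous and $F_0$ is the identity.

\begin{Pro}\label{flow}
Suppose $F_s(x)\notin\Sigma$, and let $j$ be the integer part of $s$. Then none of $x,F_1(x),\dots,F_j(x)$ belongs to $\Sigma$, and
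\[
x\preceq F_1(x)\preceq\dots\preceq F_j(x)\preceq F_s(x),\qquad
\tau(x)\geqslant\tau(F_s(x))+\sum_{i<j}\theta(F_i(x)).
\]
\end{Pro}

\begin{proof}
Lemma \ref{alternative} gives $F_j(x)\preceq F_s(x)$, so $F_j(x)\notin\Sigma$ by Lemma \ref{order}(d). Repeat this argument down to $x$, and add up the inequalities of Lemma \ref{order}(a).
\end{proof}

\subsection{Topology of the singular set}

\begin{The}\label{singular}
The set $\Sigma$ is locally contractible at every point of $(\Sigma\cap\Cut)\setminus\Abn$. If $\Abn=\varnothing$, then $\Sigma\hookrightarrow\Omega$ is a homotopy equivalence.
\end{The}

\begin{proof}
Take $O=\Omega\setminus\Abn$. Let $x_0\in\Sigma\cap\Cut\cap O$ and $0<t<\theta(x_0)$. By upper semicontinuity, $\tau<t<\theta$ on a small coordinate ball $B$ around $x_0$. Lemma \ref{alternative} gives $y_t(B)\subset\Sigma$. Together with Lemma \ref{order}(d), it also gives $y_s(B\cap\Sigma)\subset\Sigma$ for $0\leqslant s\leqslant t$.

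So we can deform the inclusion of $B\cap\Sigma$ to $y_t$, and then compose $y_t$ with a contraction of $B$. This null-homotopy stays in $\Sigma$ and within distance $2t$ of $B$. As $t$ and $B$ can be taken arbitrarily small, the first assertion follows.

Now let $O=\Omega$, and let $K\subset\Omega$ be compact. If $x\in K$ and $F_s(x)\notin\Sigma$, then Proposition \ref{flow} gives
\[
(s-1)\min_{K^+}\theta\leqslant\max_K\tau .
\]
Hence $F_s(K)\subset\Sigma$ for all large $s$. A partition of unity yields a continuous function $\sigma>0$ on $\Omega$ with $F_{\sigma(x)}(x)\in\Sigma$. By Proposition \ref{flow}, the homotopy $(s,x)\mapsto F_{s\sigma(x)}(x)$, $0\leqslant s\leqslant1$, preserves $\Sigma$. So its final map is a homotopy inverse of the inclusion.
\end{proof}

\subsection{Topology of the cut locus}
We now allow abnormal minimizers. We first study the open sets $\Omega\setminus N_t$, whose intersection is $\Cut$.

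\begin{Pro}\label{level}
Assume {\rm(H1)} and {\rm(H2)}. For every saturated open set $V$ and every $t>0$, the inclusion $V\setminus N_t\hookrightarrow V$ is a weak homotopy equivalence.
\end{Pro}

\begin{proof}
By Lemma \ref{order}(a) the components of $V$ are saturated, so we may assume that $V$ is connected. By (H1), $N_t\cap\Sigma=\varnothing$.

\smallskip
\noindent\textbf{Fundamental groups.} Construct $\theta$ and $F$ on $O=V\setminus\Abn$. Each $F_s$ preserves $O\setminus N_t$. Indeed, either $F_s(x)\in\Sigma$, or $\tau(F_s(x))\leqslant\tau(x)$.

Let $K\subset O$ be compact. The compact set $K^+\cap N_t$ is contained in $V$, and it misses $\Abn$ by Lemma \ref{regular}(b). So $\theta\geqslant\theta_0>0$ on it. If $x\in K$ and $F_j(x)\in N_t$, then by Proposition \ref{flow} all of $x,F_1(x),\dots,F_j(x)$ lie in $K^+\cap N_t$, and $j\theta_0\leqslant\max_K\tau$. Therefore $F_j(K)\subset O\setminus N_t$ for large $j$.

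It follows that $O\setminus N_t\hookrightarrow O$ is a weak homotopy equivalence. Now apply (T2) with $Z=\Abn$, both in $V$ and in $V\setminus N_t$. We find that $V\setminus N_t$ is nonempty and connected, and that its inclusion in $V$ is an isomorphism on $\pi_1$.

\smallskip
\noindent\textbf{Homology.} Let $\widetilde V$ be the universal cover of $V$, and let $\widetilde N$ be the preimage of $V\cap N_t$. By the previous step, $\widetilde V\setminus\widetilde N$ is the universal cover of $V\setminus N_t$. By Whitehead's theorem and (T1), it remains to show that $\check H^*_c(\widetilde N;\Z)=0$.

For $\tilde x\in\widetilde N$ with projection $x$, the minimizer $\gamma_x$ is unique and depends continuously on $\tilde x$. So
\[
D=\{(s,\tilde x)\in[0,+\infty)\times\widetilde N:\ \gamma_x(s)\in V\}
\]
is open. If $(s,\tilde x)\in D$, then $\gamma_x([0,s])\subset V\cap N_t$, by saturation and Lemma \ref{order}(a). Let $\Psi(s,\tilde x)\in\widetilde N$ be the endpoint of the lift of this arc which starts at $\tilde x$. The map $\Psi:D\to\widetilde N$ is continuous, and we claim that it is proper.

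Suppose $\Psi(s_j,\tilde x_j)\to\tilde z$. The projections of these points and of $\tilde z$ form a compact set $K\subset V$. We have $x_j\in K^+\cap N_t$ and $s_j\leqslant\max_K\tau$. Along a subsequence, $x_j\to x\in V\cap N_t$, $s_j\to s$ and $\gamma_{x_j}\to\gamma_x$, and $\gamma_x(s)\in V$ is the projection of $\tilde z$. The lifted arcs have converging endpoints, so they converge. Hence $(s_j,\tilde x_j)$ converges in $D$, which proves the claim.

Let $\widehat N=\widetilde N\cup\{\infty\}$ be the one-point compactification. Since $D$ is open in $[0,+\infty]\times\widehat N$ and $\Psi$ is proper, setting $\Psi=\infty$ outside $D$ defines a continuous map $[0,+\infty]\times\widehat N\to\widehat N$. It is the identity for $s=0$ and constant for $s=+\infty$. So $\widehat N$ is contractible, and $\check H_c^*(\widetilde N)=\check H^*(\widehat N,\infty)=0$.
\end{proof}

\begin{The}\label{cut}
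Assume {\rm(H1)} and {\rm(H2)}. Then $\Cut$ is an absolute neighborhood retract, hence locally contractible, and $\Cut\hookrightarrow\Omega$ is a homotopy equivalence.
\end{The}

\begin{proof}
We first show that $V\cap\Cut\hookrightarrow V$ is a weak homotopy equivalence for every saturated open set $V$. Let $k\geqslant0$ and let
\[
f_0:(D^k,S^{k-1})\to(V,V\cap\Cut)
\]
be continuous. We must deform $f_0$ into $V\cap\Cut$, keeping it fixed on $S^{k-1}$. Choose $t_0>\max\tau\circ f_0$, and set $t_j=2^{-j}t_0$ and $V_{-1}=V$.

Suppose we have a saturated open set $V_{j-1}$ and a map $f_j:D^k\to V_{j-1}\setminus N_{t_j}$ which equals $f_0$ on $S^{k-1}$. The set $V_{j-1}\setminus N_{t_j}$ is open and saturated. By Lemma \ref{order}(c),(e), there is a saturated open set $V_j\supset f_j(D^k)$ whose closure is compact and satisfies
\begin{equation}\label{eq:nested}
\overline{V_j}\subset V_{j-1}\setminus N_{t_j}.
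\end{equation}
Each $x\in f_j(D^k)$ has $\tau(x)<t_j$, so it belongs to $(B(x,t_j)\cap V_j)^\flat$. Cover $f_j(D^k)$ by finitely many of these sets, and triangulate $D^k$ so finely that each simplex is mapped into one of them. For a simplex $\sigma$, let $W_\sigma$ be the intersection of the members of the cover which contain $f_j(\sigma)$. This is a saturated open subset of $V_j$ of diameter at most $2t_j$, and $W_{\sigma'}\subset W_\sigma$ whenever $\sigma'$ is a face of $\sigma$.

We construct a homotopy of $f_j$, by induction on the dimension of $\sigma$, which moves $\sigma$ within $W_\sigma$ and ends in $W_\sigma\setminus N_{t_{j+1}}$. On $S^{k-1}$ we take it stationary. For any other simplex, the part already defined on $(\sigma\times\{0\})\cup(\partial\sigma\times[0,1])$ is a disc in $W_\sigma$ with boundary outside $N_{t_{j+1}}$. Proposition \ref{level}, applied to $W_\sigma$, provides the extension. Let $f_{j+1}$ be the final map.

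The homotopy from $f_j$ to $f_{j+1}$ takes place in $V_j$ and moves points by at most $2t_j$. So the infinite concatenation of these homotopies converges uniformly. By \eqref{eq:nested}, it takes place in $V$ and ends with a map into $\bigcap_j\overline{V_j}\subset V\cap\Cut$. This proves the claim.

Now let $x\in\Cut$, and let $V$ be a small saturated open neighborhood of $x$. Choose a coordinate ball $B$ with $x\in B\subset V$. Every sphere in $B\cap\Cut$ is null-homotopic in $V$, hence in $V\cap\Cut$ by the claim. By (T3), $\Cut$ is an absolute neighborhood retract. Finally, the claim for $V=\Omega$ and Whitehead's theorem show that $\Cut\hookrightarrow\Omega$ is a homotopy equivalence.
\end{proof}

Lemma \ref{merge} and Theorems \ref{singular} and \ref{cut} have the following consequence.

\begin{Cor}
On a complete ideal sub-Riemannian manifold, and for every nonempty closed set $C$, the sets $\Sigma$ and $\Cut$ are locally contractible and the inclusions $\Sigma\subset\Cut\subset\Omega$ are homotopy equivalences.
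\end{Cor}

\subsection{Carnot case}
Let $M=\g_1\oplus\g_2$ be a Carnot group of step two, with $\dim\g_1=m$ and $\dim\g_2=k\geqslant1$. The fields $X_i$ are the left-invariant extensions of an orthonormal basis of $\g_1$. For $\mu\in\g_2^*\setminus\{0\}$, let $W_\mu\subset\g_1$ be the kernel of the nonzero $2$-form $\mu([\cdot,\cdot])$.

We recall two classical facts \cite{ABB}. Every shortest curve is normal, with a control of the form $e^{sJ}v_0$, where $J$ is skew-symmetric. It is abnormal exactly when its control takes values in some $W_\mu$.

\begin{The}
In every Carnot group of step two, the cut locus of the identity is locally contractible and homotopy equivalent to $S^{k-1}$.
\end{The}

\begin{proof}
Let $C=\{0\}$. Condition (H1) holds by Lemma \ref{merge}. The two other ingredients are known, see \cite{BNV} and \cite{Kis}, and we include short proofs.

For (H2), observe that $\Abn\subset\bigcup_{|\mu|=1}W_\mu\oplus[W_\mu,W_\mu]$. Partition the unit sphere of $\g_2^*$ into finitely many semialgebraic manifolds on which $W_\mu$ and $[W_\mu,W_\mu]$ have constant dimension. Consider one of them, of dimension $\ell$, and let $a,b$ be smooth local sections of $W_\mu$ over it. Differentiate $\mu([a,b])=0$ in a tangent direction $\dot\mu$. Since $a$ and $b$ lie in the kernel, we get $\dot\mu([a,b])=0$. So $[W_\mu,W_\mu]$ is annihilated by $\mu$ and by all tangent directions, and its dimension is at most $k-\ell-1$. Also $\dim W_\mu\leqslant m-2$. Therefore $\Abn$ is covered by finitely many smooth images of manifolds of dimension at most
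\[
\ell+(m-2)+(k-\ell-1)=n-3 .
\]

Next we show that the Aubry set is $\g_1$. Horizontal lines through $0$ minimize forever, so it contains $\g_1$. Conversely, if $\tau(x)=+\infty$, Ascoli's theorem gives a unit-speed curve $(\alpha(s),\beta(s))\in\g_1\oplus\g_2$, $s\geqslant0$, which passes through $x$ and is at distance $s$ from $0$ at time $s$. By analyticity, $\dot\alpha=e^{sJ}v_0$ for all $s\geqslant0$. Let $a$ be the orthogonal projection of $v_0$ on $\ker J$. Then $\alpha(s)=sa+O(1)$, and an integration by parts gives $\beta(s)=\frac12\int_0^s[\alpha,\dot\alpha]=O(s)$. So
\[
s\leqslant|\alpha(s)|+K|\beta(s)|^{1/2}\leqslant|a|s+O(\sqrt s).
\]
This forces $|a|=1$, so $v_0=a$ and $x\in\g_1$.

Thus $\Omega=\g_1\times(\g_2\setminus\{0\})$, and Theorem \ref{cut} applies.
\end{proof}

\appendix

\section{Homology of the singular set in the general case}

Here we assume neither (H1) nor (H2). Fix a field $\mathbb F$, equal to $\Z/2$ if $M$ is not orientable. The \v Cech homology with compact supports of a set $S\subset M$ is
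\[
H^c_k(S)=\varinjlim_{K\subset S\text{ compact}}\operatorname{Hom}(\check H^k(K;\mathbb F),\mathbb F).
\]
For open sets it is singular homology. The use of duality for non-closed sets goes back to Sitnikov \cite{Sit}.

\begin{The}
For every saturated open set $V$, and in particular for $V=\Omega$, the inclusion induces isomorphisms $H^c_k(V\cap\Sigma)\cong H_k(V;\mathbb F)$ for all $k$.
\end{The}

Taking $k=0$ and a small $V$ around a cut point, we obtain $\Cut\subset\overline\Sigma$. In the Riemannian case this is a theorem of Bishop \cite{Bis}.

\begin{proof}
Consider compact pairs $(K,A)$ with $K\subset V$ and $A\subset K\cap\Sigma$. We dualize their cohomology sequences and pass to the direct limit. It is then enough to find, for each such pair, a larger one $(K',A')$ for which $\check H^*(K',A')\to\check H^*(K,A)$ is zero. By (T1), this will follow if the inclusion
\begin{equation}\label{eq:pairs}
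(M\setminus A',M\setminus K')\hookrightarrow(M\setminus A,M\setminus K)
\end{equation}
is homotopic, as a map of pairs, to a map with values in $M\setminus K$.

Let $K'\subset V$ be a compact neighborhood of $K^+$, and fix $T>\max_K\tau$. Let $\chi:M\to[0,1]$ be continuous, equal to $1$ on $K^+$, with support $S$ in the interior of $K'$. For $y$ in $Y=M\setminus(S\cap\Sigma)$, define a curve on $[0,1]$ by
\[
c_y(s)=\gamma_y(sT\chi(y))\quad\text{if }y\in S,\qquad c_y(s)=y\quad\text{if }y\notin S.
\]
The map $y\mapsto c_y$ is continuous on $Y$ for the uniform topology.

Call a curve \emph{good} if it avoids $A$ and ends outside $K$. Every $c_y$ is good. This is clear for $y\notin S$. For $y\in S\setminus\Sigma$, the curve $\gamma_y$ avoids $\Sigma$ by Lemma \ref{order}(d). If $y\notin K^+$ it avoids $K$ altogether. If $y\in K^+$ then $c_y(1)=\gamma_y(T)$, which is not in $K$ by the choice of $T$.

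Embed $M$ in a Euclidean space, and let $\rho$ be the retraction of a tubular neighborhood. For each $y\in Y$, choose $\varepsilon_y>0$ such that $\rho$ sends every curve within $2\varepsilon_y$ of $c_y$ to a good curve. Then choose $\delta_y\in(0,\varepsilon_y)$ such that
\[
\|c_{y'}-c_y\|_\infty<\varepsilon_y\qquad\text{for }y'\in Y,\ |y'-y|<2\delta_y .
\]
Let $B_y=\{x\in M:|x-y|<\delta_y\}$. We also require $B_y\subset K'$ when $y\in S$. On $G=\bigcup_{y\in Y}B_y$, take a locally finite partition of unity $(\varphi_y)$ subordinate to this cover, and set
\[
h_s(x)=\rho\Big(x+\sum_y\varphi_y(x)\big(c_y(s)-y\big)\Big).
\]
Given $x$, let $y_0$ have the largest $\delta_y$ among the points $y$ with $\varphi_y(x)>0$. All these points satisfy $|y-y_0|<2\delta_{y_0}$ and $|x-y|<\varepsilon_{y_0}$. So the argument of $\rho$ is within $2\varepsilon_{y_0}$ of $c_{y_0}(s)$. Hence $s\mapsto h_s(x)$ is a good curve starting at $x$, and it is constant if $x\notin K'$.

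The set $A'=M\setminus G$ is closed and contained in $S\cap\Sigma$. It contains $A$, since good curves avoid $A$. So $h$ is the required homotopy of \eqref{eq:pairs}.
\end{proof}

\section{A singular set which is not locally contractible}

We show that the restriction to points of $\Cut$ in Theorem \ref{singular} cannot be removed. The mechanism which makes minimizers merge is the one discovered in \cite{MR}.

\begin{The}
There are a complete smooth sub-Riemannian structure of rank two on $\R^3$, a closed set $C$ and a point $P\in\Sigma\setminus\Abn$ such that $\Sigma$ is not locally contractible at $P$.
\end{The}

\begin{proof}
Let $\chi$ be a smooth function which is positive on $(-\infty,0)$ and zero on $[0,+\infty)$, and set
\[
X_1=\partial_x+\Big(\frac{y^2}2+\chi(x)y\Big)\partial_z,\qquad X_2=\partial_y .
\]
Then $[X_2,X_1]=(y+\chi(x))\partial_z$ and $[X_2,[X_2,X_1]]=\partial_z$. The structure is complete, and its nonconstant abnormal curves lie in $\{y+\chi(x)=0\}$.

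\smallskip
\noindent\textbf{The set $C$.} For $q\in[1/2,4]$ and $|y|<1$, let
\[
\psi(q,y)=\int_0^y\sqrt q\,\eta\sqrt{1-q\eta^2/4}\,d\eta=\frac{\sqrt q}2y^2+O(y^4).
\]
For $x\geqslant0$, the function $U_q=x-qz+\psi(q,y)$ satisfies $(X_1U_q)^2+(X_2U_q)^2=1$. By the method of characteristics, it extends to a solution on a neighborhood of $\overline B(0,10r)$, for some $r>0$ independent of $q$. This solution depends smoothly on $q$, and it satisfies $\partial_zU_q=-q$ and $X_1U_q>1/2$.

Let $q_j=1-1/j$ and $I=\{q_j:j\geqslant2\}\cup\{1,4\}$. Set $c_q=(1-q)^2/2$ for $q\leqslant1$ and $c_4=0$, and define
\[
U=\min_{q\in I}(U_q+c_q),\qquad C=\{U\leqslant-r\}\cup\big(\R^3\setminus B(0,10r)\big).
\]
We say that $q$ is \emph{active} at a point if it attains the minimum there. Since $u$ is bounded, $\Omega=\R^3\setminus C$.

On $B(0,r)$ we have $|U|<r$. We claim that $u=U+r$ on this ball, and that the minimizers of a point are the integral curves of $-\sum_i(X_iU_q)X_i$ for the active values of $q$. Indeed, such a curve has unit speed and reaches $C$ by time $U+r$. Conversely, take a unit-speed curve of length less than $2r$ which reaches $C$. It ends in $\{U\leqslant-r\}$. If $q$ is active at its endpoint, then $U_q$ decreases along it at most at unit rate. So its length is at least $U+r$, with equality only for the curves just described.

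\smallskip
\noindent\textbf{The singular set.} Let $P=(r/2,0,0)$, so that $u(P)=3r/2$. Since $X_1U_q>1/2$, every minimizer of a point near $P$ starts in $\{x>0\}$ and enters $\{x<0\}$. If it has parameter $q$, Hamilton's equations give
\[
\ddot y=q\,|\dot x|\,(y+\chi(x)).
\]
Suppose it is abnormal, or corresponds to two values of $q$. Then $y+\chi(x)\equiv0$ along it, so $\ddot y\equiv0$. As $y=0$ while $x>0$, we get $y\equiv0$, contradicting $\chi>0$ on $\{x<0\}$.

So, near $P$, the set $\Abn$ is empty and $\Sigma$ consists of the points with at least two active values. In particular $P\in\Sigma$, since $1$ and $4$ are active at $P$.

For $y=0$, $x\geqslant0$ and $q\leqslant1$,
\[
U_q+c_q=x-z-\frac{z^2}2+\frac12(1-q+z)^2,\qquad U_4+c_4=x-4z .
\]
Therefore $q_j$ is the only active value on the line $\ell_j=\{y=0,\ z=-1/j\}$ near $P$, and this line misses $\Sigma$ there.

\smallskip
\noindent\textbf{Small cycles around $\ell_j$.} Let $Q$ be a small closed disc centered at $P$ in the plane $\{x=r/2\}$. Let $G_j\subset Q$ be the set where $q_j$ is the only active value. It is open in $Q$, because $q_j$ is isolated in $I$. For large $j$ it contains $P_j=(r/2,0,-1/j)$.

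We claim that $\overline{G_j}$ shrinks to $P$. Let $(r/2,y,z)$ be a limit point of a sequence $w_j\in\overline{G_j}$. Since $q_j$ is active at $w_j$, the function $q\mapsto U_q(w_j)+(1-q)^2/2$ has a critical point between $q_{j-1}$ and $q_{j+1}$. In the limit,
\[
z=\partial_q\psi(1,y)=\frac{y^2}4+O(y^4).
\]
Also $U_1\leqslant U_4$ at the limit point, that is, $3z\leqslant y^2/2+O(y^4)$. If $Q$ is small, these two relations force $y=z=0$, which proves the claim.

For large $j$, then, $G_j$ is a bounded open subset of the plane which contains $P_j$. Its boundary lies in $\Sigma$ and is arbitrarily close to $P$. If $\Sigma$ were locally contractible at $P$, then $\partial G_j$ would be null-homotopic in the complement of $\ell_j$ for large $j$. Projecting along the $x$-axis, it would be null-homotopic in the plane with $P_j$ removed. This is impossible by Borsuk's separation theorem, because $\partial G_j$ separates $P_j$ from infinity.
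\end{proof}

\end{document}
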